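\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\mc{\mathcal}
\newcommand\mb{\mathbb}
\newcommand\mf{\mathfrak}
\newcommand\HH{\mathsf H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}

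\title{Hodge Numbers of Moduli Spaces of Stably Irreducible Sheaves on Kodaira Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boulter proved that positive-dimensional moduli spaces of stably irreducible rank-two sheaves on a primary Kodaira surface are neither K\"ahler nor simply connected. We compute all Betti and Hodge numbers of these moduli spaces, in every rank and for all stably irreducible Chern classes, and we prove that their Fr\"olicher spectral sequence degenerates at the first page. The Hodge polynomial is that of a Douady space plus explicit terms indexed by the common divisors of the rank and half the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Primary Kodaira surfaces are the only compact holomorphic symplectic surfaces that are not K\"ahler. They give rise to higher-dimensional examples: their Douady spaces of points, the Bogomolov--Guan manifolds, and Toma's moduli spaces of stably irreducible sheaves \cite{Tom}. The Betti numbers of the Douady spaces follow from \cite{GS,dCM}, and the Hodge theory of Bogomolov--Guan manifolds is studied in \cite{KR}. Both families are built from symmetric products, while Toma's spaces come with no such description.

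Aprodu, Moraru and Toma showed that the two-dimensional moduli spaces of rank two are again Kodaira surfaces \cite{AMT}. Boulter \cite{Bou} proved that in rank two every positive-dimensional moduli space is non-K\"ahler and has no simply connected component. He also suggested that the groups $H^q(\mc O)$ might have dimensions $1,2,\dots,2,1$ \cite[Section 5.4]{Bou}. In this paper we determine the whole Hodge diamond, with no restriction on the rank and no coprimality assumption.

Let $\pi:X\to B$ be a primary Kodaira surface with fibre $T$. The torsion subgroup of $H^2(X,\Z)$ is generated by $[T]$; let $d$ be its order. Let $M=\mc M_{r,\delta,c_2}(X)$ be a moduli space of stably irreducible torsion-free sheaves of rank $r$, determinant $\delta$ and second Chern class $c_2$. Put $c_1=c_1(\delta)$. Then $\dim M=2n$, where
$$n=rc_2-\tfrac{r-1}{2}c_1^2 .$$
Let $g$ be the largest divisor of $r$ that divides $c_1$ modulo torsion, and choose $k_0\geq0$ with $c_1\equiv k_0[T]$ modulo $gH^2(X,\Z)$. Define numbers $\nu_m$, for $m\mid\gcd(r,n)$, by
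\begin{equation}\label{nu}
\sum_{m\mid l}\nu_m=\frac1g\sum_{j=1}^{g}\gcd\left(l^2,\ l\gcd(g,k_0+jd),\ c_1^2/2\right)^2\qquad\text{for all }l\mid\gcd(r,n).
\end{equation}
Define polynomials $\HH_n(x,y)$ by the G\"ottsche--Soergel product for a Kodaira surface:
\begin{equation}\label{GSproduct}
\sum_{n\geq0}\HH_nz^n=\prod_{j\geq1}\ \prod_{p,q=0}^{2}\left(1-(-1)^{p+q}x^{p+j-1}y^{q+j-1}z^j\right)^{-(-1)^{p+q}\binom2q}.
\end{equation}

\begin{theorem}\label{main}
Let $X$ be a primary Kodaira surface and let $(r,\delta,c_2)$ be stably irreducible with $n\geq1$. Then the Fr\"olicher spectral sequence of $M=\mc M_{r,\delta,c_2}(X)$ degenerates at the first page, and
$$\sum_{p,q}\dim H^q(M,\Omega^p_M)\,x^py^q=\sum_{m\mid\gcd(r,n)}\nu_m\,(xy)^{n-n/m}\,\HH_{n/m}(x,y).$$
Setting $x=y$ gives the Poincar\'e polynomial of $M$.
\end{theorem}

One has $g=1$ when $r$ is prime, and also throughout the range $\Delta<t$ considered in \cite{Bou}. In that case $\nu_m=m^2\prod_{p\mid m}(1-p^{-2})$, the product being over primes. In rank two the Hodge polynomial is therefore
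$$\HH_n\quad\text{for $n$ odd},\qquad\qquad \HH_n+3(xy)^{n/2}\HH_{n/2}\quad\text{for $n$ even}.$$
The terms of degree at most one in Theorem \ref{main} say that $M$ is connected with $b_1(M)=3$, which implies Boulter's theorem. The terms with $p=0$ confirm his suggested values of $h^q(\mc O_M)$.

Section \ref{Prelim} treats Douady spaces. In Section \ref{Spectral} we use the twisted Fourier--Mukai transform of \cite{BM,BHT} to obtain $M$ by regluing a moduli space of sheaves on an abelian surface along the fibres of its spectral map. Such Tate--Shafarevich twists are studied for hyperk\"ahler manifolds in \cite{AR,Aba,Bai}. The fibres can be disconnected, and our treatment of their components follows ideas used for the Hitchin fibration \cite{Ngo,HP}.

In Section \ref{Twists} we show that the cohomology of a twist depends algebraically on its topological class. This extends the usual invariant-form model of a torus bundle to torus actions that exist only locally, as in \cite{CG}. In Section \ref{Reduction} we use Yoshioka's results \cite{Yos} and a monodromy argument to place our twist in the same orbit of an algebraic group as the twist of a Douady space. Section \ref{Applications} completes the proof and gives some consequences.

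\section{Preliminaries}\label{Prelim}

\subsection{Stably Irreducible Sheaves on Kodaira Surfaces}

We refer to \cite{Bri,Bou} for the following facts. Put $U=H_1(T,\Z)$ and identify $\Pic^0(T)$ with $T$. The surface $X$ is a principal $T$-bundle over the elliptic curve $B$. Its Euler class $e\in H^2(B,U)=U$ is $d$ times a primitive vector. We write $X_0=B\times T$ for the trivial bundle, and use $\pi$ for both projections.

A line bundle $\lambda$ of fibre degree zero on $X$ or $X_0$ defines a holomorphic map $\varphi_\lambda:B\to T$ by restriction to the fibres. This map determines $\lambda$ up to $\pi^*\Pic(B)$, and $\pi^*$ is injective. On $X$ every line bundle has fibre degree zero. The map $\phi$ induced by $\varphi_\delta$ on first homology is the image of $c_1$ in
$$H^2(X,\Z)/\mathrm{torsion}\cong\Hom(H_1(B,\Z),U),$$
and $c_1^2=-2\det\phi$.

\begin{definition}
The triple $(r,\delta,c_2)$ is \emph{stably irreducible} if no torsion-free sheaf on $X$ with the corresponding rational Chern character has a subsheaf of rank strictly between $0$ and $r$.
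\end{definition}

We fix such a triple with $n\geq1$. By \cite{Tom}, $M$ is a compact holomorphic symplectic manifold of dimension $2n$. For $r=1$ it is the Douady space $X^{[n]}$.

\begin{remark}
If $g>1$, the invariant $t(r,c_1)$ of \cite[Section 2.1]{Bou} is zero, so $\Delta<t$ implies $g=1$. If $g=r>1$, then $c_1\equiv rc_1(\lambda)$ modulo torsion for some line bundle $\lambda$, and $r\mid n$. A subsheaf of colength $n/r$ in $\lambda^{\oplus r}$ then contradicts stable irreducibility. Hence $g=1$ in prime rank.
\end{remark}

\subsection{The Perverse Leray Spectral Sequence}

A constructible complex $\mc K$ on a compact complex manifold $P$ has a spectral sequence
$$E_2^{a,b}=\mb H^a(P,{}^p\mc H^b\mc K)\Longrightarrow\mb H^{a+b}(P,\mc K).$$
We grade its pages by total degree.

Suppose that $\mc K=Rf_*\C$, where $f:Y\to P$ is a holomorphic map of compact manifolds that is projective locally on $P$. Saito's direct image theorem \cite[Theorem 5.3.1]{Sai} says that the filtered direct image of a polarizable Hodge module under a projective morphism is strict, and that its cohomology objects are polarizable Hodge modules. Applied locally, it shows that the ${}^p\mc H^b\mc K$ underlie Hodge modules. Thus $E_2$ has a Hodge filtration $F$. If $Y$ and $P$ are projective, the decomposition theorem identifies $(E_2,F)$ with the associated graded of $H^*(Y,\C)$ for the perverse filtration, with its usual Hodge filtration.

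\begin{definition}
A spectral sequence with a filtration $F$ on $E_2$ is \emph{short} if it degenerates at $E_3$ and $d_2$ is strictly compatible with $F$. Its \emph{Hodge polynomial} is $\sum\dim\gr_F^pE_3^{p+q}\,x^py^q$.
\end{definition}

Strictness is equivalent to $\dim H(\gr_FE_2,\gr_Fd_2)=\dim E_3$. Shortness passes to direct sums and to filtered direct summands.

\begin{lemma}\label{short}
Let $f:Y\to P$ be as above, with $P$ projective and the Hodge modules ${}^p\mc H^bRf_*\Q$ polarizable. If the spectral sequence of $Rf_*\C$ is short, then its Hodge polynomial is that of $Y$, and the Fr\"olicher spectral sequence of $Y$ degenerates at the first page.
\end{lemma}

\begin{proof}
The filtered complex $f_+(\mc O_Y,F)$ is strict, since this is a local property. We can therefore truncate it in the filtered derived category. Taking filtered de Rham complexes gives spectral sequences converging to $\mb H^*(Y,\Omega_Y^{\geq p})$ and to $H^{*-p}(Y,\Omega^p_Y)$. By strictness for the map from $P$ to a point, their second pages are $F^pE_2$ and $\gr_F^pE_2$, with differentials induced by $d_2$. As $d_2$ is strict, the third page of the latter is $\gr^p_FE_3$. Hence
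$$h^{p,q}(Y)\leq\dim\gr_F^pE_3^{p+q}.$$
The right-hand sides add up to $\sum b_j(Y)$, which is at most $\sum h^{p,q}(Y)$. So equality holds throughout.
\end{proof}

\subsection{The Douady Space of Points}

\begin{lemma}\label{douady}
Let $\C_\psi$ be a rank-one local system on $X^{[n]}$ of order $m\mid n$, and let $f:X^{[n]}\to\Sym^nB$ be the natural map. The spectral sequence of $Rf_*\C_\psi$ is short, with Hodge polynomial $(xy)^{n-n/m}\HH_{n/m}$.
\end{lemma}

\begin{proof}
For $n=1$, the page $E_2$ is the exterior algebra $\mb A$ on the $1$-forms $\xi,\bar\xi$ of $B$ and $\zeta,\bar\zeta$ of $T$. Both $d_2\zeta$ and $d_2\bar\zeta$ are nonzero multiples of $\xi\bar\xi$, and $E_3=E_\infty$ has dimension $12$. The map $\gr_Fd_2$ kills $\bar\zeta$ but not $\zeta$. Its cohomology has polynomial $(1+x+x^2)(1+y)^2=\HH_1$, and hence also dimension $12$. This settles $n=1$.

For $n\geq2$ we have $\pi_1(X^{[n]})=H_1(X,\Z)$ \cite{Bea}. Thus $\C_\psi$ comes from the local system on $\Sym^nX$ defined by a character $\psi$ of $H_1(X,\Z)$ of order $m$. By \cite{GS,dCM}, the direct image of $\Q$ under $X^{[n]}\to\Sym^nX$ is
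$$\bigoplus_{\lambda}(i_{\lambda*}\Q_{X^\ell})^{S_\lambda}(\ell-n)[2\ell-2n],$$
compatibly with Hodge modules. Here $\lambda=(\lambda_1,\dots,\lambda_\ell)$ runs over the partitions of $n$, the map $i_\lambda$ sends $(x_j)$ to $\sum\lambda_jx_j$, and $S_\lambda$ permutes equal parts.

The maps $B^\ell\to\Sym^nB$ are finite. Our spectral sequence is therefore the sum, with these shifts, of the $S_\lambda$-invariants in the Leray spectral sequences of $X^\ell\to B^\ell$ with coefficients $\boxtimes_j\psi^{\lambda_j}$. A nontrivial character of $H_1(X,\Z)$ is either nontrivial on $T$ or comes from a nontrivial character on $B$. In both cases its second page is zero. So only partitions with all parts divisible by $m$ contribute, and they contribute the strict complexes $(\mb A^{\otimes\ell})^{S_\lambda}$. Dividing the parts by $m$ lowers $n-\ell$ by $n-n/m$. The resulting sum over partitions of $n/m$ is the coefficient $\HH_{n/m}$ in \eqref{GSproduct}.
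\end{proof}

\section{Spectral Curves}\label{Spectral}

\subsection{The Fourier--Mukai Transform}

Let $A=B\times T$ be the relative Jacobian of $X$, which is also that of $X_0$. The fibrewise Fourier--Mukai transform converts translation by a local map $\gamma$ from $B$ to $T$ into tensor product with the corresponding pull-back $\mc P_\gamma$ of the Poincar\'e bundle. The transition functions of $X$ thus define an $\mc O^*$-gerbe $\alpha$ on $A$. The local transforms glue to an equivalence $\Phi$ from the derived category of $X$ to that of $\alpha$-twisted sheaves on $A$, compatible with base change; see \cite{BM,BHT}. We write $\Phi_0$ for the untwisted transform of $X_0$.

We normalize so that a line bundle $\lambda$ goes to a twisted line bundle on the graph of $\varphi_\lambda$. Gerbes on curves are trivial, so every holomorphic map $B\to T$ has the form $\varphi_\lambda$.

For a map $q:W\to Q$, call a class in $H^2(Q,R^1q_*\Q)$ a \emph{leading term} of a class in $H^3(W,\Q)$ if both come from one element of $\mb H^3(Q,\tau_{\leq1}Rq_*\Q)$. Write $\partial$ for the \v Cech coboundary. The exponential sequence gives the following rule.
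\begin{quote}
$(*)$ Suppose that a gerbe on $W$ is trivialized over the members of an open cover of $Q$, with transition bundles $\exp v_{ij}$ for sections $v_{ij}$ of $R^1q_*\mc O$. Then $[\partial v]$ is, up to sign, a leading term of the topological class of the gerbe.
\end{quote}
For $A\to B$ this shows that the class $H\in H^3(A,\Q)$ of $\alpha$ is Poincar\'e dual to $\pm e\in U\subset H_1(A,\Z)$.

Call a torsion-free sheaf $E$ on $X$ or $X_0$ \emph{admissible} if it is semistable of degree zero on the general fibre. The zeroth direct image in its transform is torsion-free and generically zero, so it vanishes. Hence the transform is a sheaf, locally the cokernel of an injective square matrix. The determinant of this matrix defines the \emph{spectral curve} $C$, and the transform is a pure $\mc O_C$-module. Summing the points of $C$ over a general $b\in B$ gives a map $\varphi_C:B\to T$, equal to $\varphi_{\det E}$.

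For our invariants, $C$ has degree $r$ over $B$ and degree $s=-\chi(E)=c_2-c_1^2/2$ over $T$. Regard its class $\beta$ as a map from $H_1(B,\Z)\oplus U$ to the dual lattice. Identifying $U$ with $U^*$ in the target of $\phi$, we have
\begin{equation}\label{beta}
\beta=\begin{pmatrix}s\Sigma&\phi^t\\-\phi&r\Sigma\end{pmatrix},\qquad
\hat\beta:=n\beta^{-1}=\begin{pmatrix}-r\Sigma&\phi^\dagger\\-(\phi^\dagger)^t&-s\Sigma\end{pmatrix},\qquad \tfrac12\beta^2=rs-\det\phi=n.
\end{equation}
Here $\Sigma$ is the standard alternating $2\times2$ matrix and $\phi^\dagger$ is the adjugate of $\phi$. On $X$, the class $\beta$ determines the rational Chern character.

\begin{lemma}\label{curves}
Every sheaf in $M$ is admissible. Every effective divisor $C$ of class $\beta$ is the sum of an integral curve $C_h$, finite over $B$, and fibres of $A\to B$. The class $\beta$ is a polarization of type $(1,n)$.
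\end{lemma}

\begin{proof}
The first claim is clear for $r=1$. If $r>1$ and $E\in M$, then $\pi_*E=0$, since otherwise $E$ has a subsheaf of rank one. The restriction of $E$ to a general fibre thus has degree zero and no sections, so it is semistable.

Write $C=\sum C_i+\sum\{b_j\}\times T$ with the $C_i$ integral and finite over $B$, allowing repetitions. The inverse transform of a twisted line bundle on $C_i$ is a vector bundle $E_i$. Choose distinct points $x_j\in\pi^{-1}(b_j)$. The kernel of a surjection $\bigoplus E_i\to\bigoplus\C_{x_j}$ has spectral curve $C$. By stable irreducibility there is only one $C_i$.

Finally, $\beta$ is ample because $\beta^2>0$ and $r>0$. If $\beta=j\beta'$ with $j>1$, then $\beta'$ is effective, contrary to what we just proved.
\end{proof}

Let $P$ be the space of effective divisors of class $\beta$ with $\varphi_C=\varphi_\delta$. It is a projective $\mb P^{n-1}$-bundle over a coset of $\Pic^0(B)$ in $\Pic(A)$. Taking spectral curves defines $f:M\to P$, which in rank two is the graph map of \cite{Bou}.

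\subsection{Comparison with an Abelian Surface}

For an integer $k>0$ choose $\delta_0\in\Pic(X_0)$ with $\varphi_{\delta_0}=\varphi_\delta$ and of degree $k$ on $B\times\{0\}$. Let $\mc M_k$ be the moduli space of admissible sheaves on $X_0$ of rank $r$ with Chern classes $c_1(\delta_0),c_2$. Let $M_k\subset\mc M_k$ be the locus with determinant $\delta_0$. It also maps to $P$.

These spaces are smooth and projective. Indeed, if $E\in\mc M_k$ had a saturated subsheaf of intermediate rank and fibre degree zero, its spectral curve would contradict Lemma \ref{curves}. So all subsheaves of intermediate rank have negative fibre degree. For a polarization close enough to the fibre class, such a sheaf is stable, and conversely every semistable sheaf with these invariants is admissible. This is the theory of suitable polarizations \cite[Section 5.3]{HL}. Thus $\mc M_k$ is a Gieseker moduli space without strictly semistable points.

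Let $q:\mc C\to P$ be the universal curve. Its fibres are ample, so $R^1q_*\mc O$ is a vector bundle. Its fibre at $C$ is the Lie algebra of the group $\Pic^0(C)$ of line bundles of degree zero on every component. Summing the points of a divisor gives $\Nm_A:\Pic^0(C)\to A$, whose composite with restriction from $\hat A=\Pic^0(A)$ is $\pm\hat\beta$. The first component of $\Nm_A$ is the norm $\Nm_B$ of $C_h\to B$. We put
$$\Prym(C)=\ker\big(\Nm_B:\Pic^0(C)\to\Pic^0(B)\big),\qquad\Pi=\Pic^0(B)[r].$$
Let $\mf g\subset R^1q_*\mc O$ and $\mb L\subset R^1q_*\Q$ be the kernels of the maps induced by $\Nm_B$.

\begin{proposition}\label{glue}
Tensoring transforms by line bundles defines commuting actions of $\Pi$ and $\mf g$ on $M_k$ over $P$. The manifold $M$ is obtained by regluing $M_k$ over a finite open cover $(P_i)$ of $P$ by maps $\sigma_{ij}\exp v_{ij}$. Here $\sigma_{ij}$ is locally constant with values in $\Pi$, and $v_{ij}$ is a holomorphic section of $\mf g$. The cocycle $\partial v$ defines a class $\vartheta_k\in H^2(P,\mb L)$, which is a leading term of the pull-back of $\pm H$ to $\mc C$.
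\end{proposition}

\begin{proof}
Let $N$ be an $\alpha$-twisted line bundle on $C\in P$, of degree zero on the vertical components. For $E$ admissible on $X_0$ with spectral curve $C$, put
$$E\star N=\Phi^{-1}(\Phi_0(E)\otimes N).$$
Trivialize $X$ over a small disc $D\subset B$. Then $N$ becomes a topologically trivial line bundle on $C|_D$. Since $H^1(D\times T,\mc O)\to H^1(C|_D,\mc O)$ is onto, $N$ is the restriction of some $\mc P_\gamma$. Hence $E\star N$ is locally a translate of $E$, and so is admissible. This operation commutes with base change and is inverted by tensoring with $N^{-1}$. The same argument applies to untwisted $N$.

We next follow the determinant. If $\lambda\in\Pic(X_0)$ has $\varphi_\lambda=\varphi_C$, write $\lambda=\det\Phi_0^{-1}(\mc O_C)\otimes\pi^*\mu$ and put
$$\lambda\star N=\det\Phi^{-1}(N)\otimes\pi^*\mu .$$
This varies holomorphically with $(C,N)$. In the Grothendieck group of $C$, the classes of $\Phi_0(E)$, $\mc O_C$ and $\mc O_{C_h}$ differ by points and by degree-zero line bundles on fibres. The inverse transform of a point over $b$ has determinant $\pi^*\mc O(b)$, on $X$ as on $X_0$. The inverse transform of a degree-zero line bundle on a fibre has trivial determinant. It follows that $\det(E\star N)=(\det E)\star N$, and that $\lambda\star N$ depends on $N$ only through $N|_{C_h}$. It also follows that multiplying $N$ by an untwisted $N'$ multiplies $\lambda\star N$ by $\pi^*\Nm_BN'$. In particular $\Prym(C)$ acts on the fibre of $M_k$.

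Call $N$ \emph{normalized} if $\delta_0\star N=\delta$. Normalized families exist near each $C\in P$. Indeed, twisted line bundles exist locally because $R^2q_*\mc O^*=0$. Their degrees on the components of $C$ can be adjusted freely, because $R^1q_*\mc O^*\to R^2q_*\Z$ is onto. We can therefore make the vertical degrees zero and arrange that $\delta_0\star N=\delta\otimes\pi^*\mu$ with $\deg\mu=0$. These conditions persist on nearby curves. Now multiply $N$ by the pull-back of an $r$-th root of $\mu^{-1}$.

Normalized families $N_i$ over $P_i$ identify $M_k$ with $M$ over $P_i$. Their ratios lie in the Prym groups. We have $R^1q_*\mc O=\mf g\oplus H^1(B,\mc O)$, and the norm of a line bundle pulled back from $B$ is its $r$-th power. So after refining the cover, the ratios have the form $\sigma_{ij}\exp v_{ij}$. As $\exp\partial v$ lies in $\Pi$, the cocycle $\partial v$ has values in $\mb L$. The logarithms of the $\sigma_{ij}$ lie in $H^1(B,\Q)$, so adding them to $v_{ij}$ does not change the class of $\partial v$ in $H^2(P,R^1q_*\Q)$. The last claim now follows from $(*)$.
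\end{proof}

\subsection{Components of the Prym Groups}

The group $\Pi$ maps onto $\pi_0\Prym(C)$. For a character $\chi$ of $\Pi$, let $P_\chi$ be the set of $C\in P$ for which $\chi$ factors through $\pi_0\Prym(C)$. A connected group acts trivially on cohomology. Hence the $\chi$-eigenspace of the direct image of $\C$, from either $M$ or $M_k$, is supported on $P_\chi$. On this set $\chi(\sigma_{ij})$ is a cocycle. The next lemma shows how to trivialize it by choosing $k$.

\begin{lemma}\label{components}
Let $\chi$ have order $m$, suppose $P_\chi\neq\emptyset$, and put $g'=\gcd(g,m)$. Then $P_\chi$ is a finite disjoint union of closed sets $Z$, permuted transitively by translation by $T[r]$. There are residues $\kappa(Z)\in\Z/g'$, independent of $k$, with the following properties.
\begin{enumerate}
\item[i.] If $k\equiv\kappa(Z)\pmod{g'}$, then $\chi(\sigma_{ij})$ is the coboundary of a locally constant cochain on $Z$.
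\item[ii.] The $\kappa(Z)$ lie in the coset $k_0+d\Z$ of $\Z/g'$, and take each of its values equally often.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The sets $Z$.} Let $\tilde C$ be the normalization of $C_h$. The norm factors through the surjection $\Pic^0(C)\to\Pic^0(\tilde C)$, whose kernel is connected. So $\pi_0\Prym(C)$ is the cokernel of $H_1(\tilde C,\Z)\to H_1(B,\Z)$, compatibly with $\Pi\cong H_1(B,\Z/r)$. The character $\chi$ defines a cyclic cover $p:B'\to B$ of degree $m$. Let $X',X_0',A'$ be the pull-backs of $X,X_0,A$. Then $C\in P_\chi$ exactly when $\tilde C$ lifts to $B'$, that is, when $C=p_*C'$ for an effective divisor $C'$ on $A'$. The horizontal part of $C'$ is unique up to a deck transformation.

The map $\varphi=\varphi_{C'}$ satisfies $\sum_\tau\varphi\circ\tau=\varphi_\delta\circ p$, where $\tau$ runs over the deck group. The solutions of this equation have linear part $\phi/m$ and form a torsor under $T[m]$. For each solution let $Z_\varphi$ be the image of the compact space of divisors $C'$ with $p_*C'\in P$ and $\varphi_{C'}=\varphi$. Two such sets are equal if the solutions differ by a deck transformation, and are disjoint otherwise. Translation by $\xi\in T[r]$ adds $(r/m)\xi$ to $\varphi$, which gives transitivity.

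Choose a basis $b_1,b_2$ of $H_1(B,\Z)$ such that $mb_1,b_2$ is a basis of $H_1(B',\Z)$. Then $m\mid\phi(b_2)$, and a deck transformation of order $l$ fixes $\varphi$ exactly when $l\mid\phi(b_1)$. So the stabilizer $\Delta$ of any solution has order $g'$.

\emph{The residues.} Choose $\delta'\in\Pic(X')$ with
\begin{equation}\label{norm}
\varphi_{\delta'}=\varphi,\qquad\Nm_{X'/X}(\delta')\otimes(\det p_*\mc O)^{r/m}=\delta .
\end{equation}
This is possible because $\Nm:\Pic(B')\to\Pic(B)$ is onto. The choice is unique up to the kernel $R$ of this map, which is canonically $H_1(B,\Z)/H_1(B',\Z)$. Since $\varphi$ descends to $B'/\Delta$, we can write $\delta'=\delta''\otimes\pi^*\mu$, with $\delta''$ pulled back from $X'/\Delta$ and $\mu\in\Pic(B')$. Put
$$\kappa(Z_\varphi)=\deg\mu\bmod g'.$$
This does not depend on the choices. Taking norms gives $c_1\equiv\kappa(Z_\varphi)[T]$ modulo $g'H^2(X,\Z)$. Hence $\kappa(Z_\varphi)\in k_0+d\Z$. The same construction on $X_0'$ gives $\delta_0'=\delta_0''\otimes\pi^*\mu_0$, and restricting its norm to $B\times\{0\}$ gives $\deg\mu_0\equiv k\pmod{g'}$.

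\emph{Proof of (i).} Let $N$ be normalized on $C=p_*C'$, where $\varphi_{C'}=\varphi$. Direct image by $p$ commutes with the transforms, and \eqref{norm} is the formula for the determinant of a direct image. Therefore
$$\delta_0'\star p^*N=\delta'\otimes\pi^*\epsilon(C',N)\qquad\text{with }\epsilon(C',N)\in R.$$
The function $\epsilon$ is locally constant and does not depend on the vertical part of $C'$. Multiplying $N$ by an element of $\Prym(C)$ multiplies $\epsilon$ by the image of that element in $R$. Thus $\chi(\epsilon(C',N_i))$ has coboundary $\chi(\sigma_{ij})$. It descends to a locally constant cochain on $Z_\varphi$ provided that $\epsilon$ is unchanged when $C'$ is moved by $\tau\in\Delta$.

Now $\tau^*$ multiplies $\delta'$ by $\tau^*\mu\otimes\mu^{-1}$, and $\delta_0'$ by $\tau^*\mu_0\otimes\mu_0^{-1}$. As $\tau$ is a translation of order dividing $g'$, these bundles depend only on $\deg\mu$ and $\deg\mu_0$ modulo $g'$. They agree if $k\equiv\kappa(Z_\varphi)$, and then $\epsilon$ is unchanged.

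\emph{Proof of (ii).} For $\xi\in T[m]$ choose $\lambda_\xi\in\Pic(X)$ with constant map $\varphi_{\lambda_\xi}=\xi$, and write $\lambda_\xi^m=\pi^*\mu_\xi$. Then $\xi\mapsto\deg\mu_\xi$ is a homomorphism $T[m]\to\Z/m$. By \eqref{norm},
$$\kappa(Z_{\varphi+\xi})=\kappa(Z_\varphi)-\deg\mu_\xi .$$
The value $d$ occurs, because a line bundle of degree $d$ on $B$ pulls back into the divisible group $\Pic^0(X)$. Each $Z$ corresponds to the same number of solutions $\varphi$, so (ii) follows.
\end{proof}

\section{Twisted Direct Images}\label{Twists}

Consider a proper holomorphic map $f:Y\to Q$ of complex manifolds, and a holomorphic vector bundle $\mf g$ on $Q$ acting on the fibres as a family of additive groups. Let $\mb L\subset\mf g$ be a sheaf of $\Q$-vector spaces whose germs generate periodic real flows. We assume that $Q$ is compact, or else we work near a compact subset. We shall twist $Rf_*\C$ by any class $\vartheta\in H^2(Q,\mb L_\C)$, whether or not it comes from a regluing of $Y$.

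Take finitely many sections $\lambda_a$ of $\mb L$, each defined near a compact set $Q_a\subset Q$. Inside the direct image of the smooth de Rham complex of $Y$, let $\mc A$ consist of the forms that are $\lambda_a$-invariant over a neighbourhood of $Q_a$, for every $a$. The stalk of $\mc A$ at a point $b$ consists of the germs invariant under those $\lambda_a$ with $b\in Q_a$. These generate a compact torus action near $f^{-1}(b)$. Averaging over this torus shows that $\mc A$ represents $Rf_*\C$.

The sheaf $\mc F=C^\infty_Q\otimes_\Q\mb L$, with complex-valued functions, is fine. Hence
$$H^2(Q,\mb L_\C)=H^1(Q,\mc F/\mb L_\C).$$
To a local section $u=\sum h_a\otimes\lambda_a$ of $\mc F$ attach the operator
$$\ell(u)=\sum dh_a\wedge\iota_{\lambda_a},$$
where $\iota_{\lambda}$ is contraction with the vector field of $\lambda$. These operators are nilpotent, commute with one another, and vanish for $u\in\mb L_\C$. On $\lambda_a$-invariant forms, Cartan's formula gives $\ell(u)=[d,\sum h_a\iota_{\lambda_a}]$. So $\exp\ell(u)$ is a chain automorphism homotopic to the identity.

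Represent $\vartheta$ by a cochain $(u_{ij})$ in $\mc F$ on a finite cover, each $u_{ij}$ being a finite sum defined near the closure of its overlap. Form $\mc A$ using all the sections of $\mb L$ that occur. Define $\mc K(\vartheta)$ by regluing $\mc A$ with the cocycle $\exp\ell(u_{ij})$.

Enlarging the finite set of sections changes $\mc K(\vartheta)$ by a quasi-isomorphism. Changing the cocycle by a coboundary changes it by an isomorphism that is locally of the form $\exp\ell(u_i)$. Thus $\mc K(\vartheta)$ is well defined and locally isomorphic to $Rf_*\C$, and its perverse cohomology sheaves are canonically those of $Rf_*\C$. Its page $E_2$ is therefore independent of $\vartheta$.

\begin{proposition}\label{twist}
The complexes $\mc K(\vartheta)$ have the following properties.
\begin{enumerate}
\item[i.] A finite unramified cover of $Y$, lying over one of $Q$ and compatible with the actions, induces a morphism of spectral sequences for corresponding classes. On $E_2$ it is the untwisted pull-back.
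\item[ii.] Let $Q$ be compact. On any finite-dimensional space of classes $\vartheta$, the differential $d_2(\vartheta)$ is polynomial, and $\dim\mb H^*(Q,\mc K(\vartheta))$ is upper semicontinuous for the Zariski topology.
\item[iii.] Suppose that $Q\to S$ and $Y\to S$ are proper holomorphic submersions. Then the spectral sequences of the restrictions of $\vartheta$ to the fibres form a spectral sequence of local systems on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is given by pulling back forms.

For (ii), choose cocycles for a basis of the space, and let $\mc R$ be its ring of polynomial functions. By nilpotence the gluing maps are polynomial, so they reglue $\mc A\otimes\mc R$ to a constructible complex of $\mc R$-modules. This complex is locally $Rf_*\C\otimes\mc R$, and its perverse cohomology sheaves are ${}^p\mc H^b(Rf_*\C)\otimes\mc R$. Derived specialization at $\vartheta$ gives $\mc K(\vartheta)$ and commutes with perverse truncation, as one sees locally. Hence $d_2(\vartheta)$ is the specialization of an $\mc R$-linear endomorphism of $E_2\otimes\mc R$. Moreover, the derived global sections form a perfect complex over $\mc R$ whose fibres compute $\mb H^*(Q,\mc K(\vartheta))$. This gives semicontinuity.

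For (iii), the singular support of $Rf_*\C$ contains no nonzero covector from $S$, because $Y\to S$ is a submersion. This local property passes to $\mc K(\vartheta)$, to its perverse truncations and to its perverse cohomology sheaves. For such complexes, proper direct images to $S$ have locally constant cohomology, and restriction to a fibre commutes with perverse truncation up to the usual shift \cite[Sections 5.4 and 10.3]{KS}.
\end{proof}

We now apply the construction to $M_k\to P$. The group $\Pi$ acts on $\mc K(\vartheta_k)$. Both this complex and the direct image $Rf_*\C$ from $M$ split into summands indexed by the pairs $(\chi,Z)$ of Lemma \ref{components}.

\begin{proposition}\label{compare}
If $k\equiv\kappa(Z)\pmod{g'}$, then the $(\chi,Z)$-summands of $Rf_*\C$ and $\mc K(\vartheta_k)$ are isomorphic, compatibly with the Hodge filtrations on their second pages.
\end{proposition}

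\begin{proof}
Let $(\rho_l)$ be a partition of unity for the cover in Proposition \ref{glue}, and put
$$u_{ij}=\sum_l\rho_l\otimes(\partial v)_{ijl}.$$
Then $\partial u=\partial v$, so $u$ represents $\vartheta_k$. Regarded as smooth sections of $\mf g$, the cochains $u$ and $v$ differ by a coboundary. We can thus change the charts by diffeomorphisms isotopic to the identity over $P$, so that $M$ is glued by $\sigma_{ij}\exp u_{ij}$.

On invariant forms the Lie derivative along $u_{ij}$ is $\ell(u_{ij})$. Hence pull-back by $\exp u_{ij}$ is $\exp\ell(u_{ij})$. The $\chi$-part of $Rf_*\C$ is therefore obtained by regluing $\mc A_\chi$ with $\chi(\sigma_{ij})\exp\ell(u_{ij})$. On $Z$, Lemma \ref{components} removes the scalar factors by rescaling the charts.

On perverse cohomology, the resulting isomorphism is locally a scalar multiple of the one induced by the original holomorphic charts. So it respects the filtered $\mc D$-modules, and hence $F$.
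\end{proof}

\section{Reduction to Rank One}\label{Reduction}

In this section we fix $k$ and compute the spectral sequence of $\mc K(\vartheta_k)$.

\subsection{Deforming the Abelian Surface}

Put $V_\Z=H_1(A,\Z)$ and $V=V_\Z\otimes\R$. Let $\mf S$ be the Siegel space of complex structures $J$ on $V$ polarized by $\beta$. Write $A_J$ for the corresponding surface, and $J_X$ for the given structure on $A$. The $J$ for which $\beta$ is a sum of two nonzero effective classes form a closed analytic subset. It is a proper subset because $\beta$ is primitive. Its complement $\mf S^\circ$ is thus connected and dense.

For $J\in\mf S^\circ$ all curves of class $\beta$ are integral, so all pure sheaves with Mukai vector $(0,\beta,k)$ are stable. Their moduli spaces $\mc M_J$ form a smooth projective family. We use the following results of Yoshioka \cite{Yos}. The space $\mc M_J$ is deformation equivalent to $\hat A_J\times A_J^{[n]}$. Its Albanese map is
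$$\mf a:\mc M_J\to\hat A_J\times A_J,\qquad F\mapsto(\det F,\det\hat F),$$
where $\hat F$ is the Fourier--Mukai transform on $A_J$. The fibres of $\mf a$ are points for $n=1$, K3 surfaces for $n=2$, and irreducible hyperk\"ahler manifolds for $n\geq3$.

\begin{lemma}\label{extend}
Over a small ball $S\subset\mf S$ around $J_X$, the family $\mc M_J$ extends to a smooth proper family of moduli spaces of simple sheaves, with fibre $\mc M_k$ at $J_X$.
\end{lemma}

\begin{proof}
The derived direct image of $\Phi_0(E)$ on $B$ is the derived restriction of $E$ to $B\times\{0\}$. Hence $\chi(\Phi_0(E))=k$, and $\Phi_0$ identifies $\mc M_k$ with a compact open subset of the moduli space of simple pure sheaves on $A$ with vector $(0,\beta,k)$.

The relative moduli space of such sheaves is smooth over $\mf S$ \cite[Theorem 1.17]{Muk}, though possibly not Hausdorff. If two points of $\mc M_k$ cannot be separated in it, semicontinuity gives a nonzero homomorphism between the sheaves. They are then equal, by stability on $X_0$. The pairs of distinct inseparable points form a closed set, so the compact set $\mc M_k$ has a Hausdorff neighbourhood. After shrinking, this neighbourhood is proper over a ball. Its fibre over $J\in\mf S^\circ$ is open and compact in the connected space $\mc M_J$, and so equals it.
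\end{proof}

The group $A_J\times\hat A_J$ acts by translation and tensor product, and $\Pic^0(C)$ acts on the sheaves supported on $C$. Integrating their vector fields extends both actions to the family over $S$. Tensoring with $N\in\Pic^0(C)$ changes $\mf a$ by $(0,\Nm_AN)$. With suitable choices of signs, $\mf a$ is equivariant for the isogeny $A_J\times\hat A_J\to\hat A_J\times A_J$ given by
$$\mathsf m(w,\zeta)=(\beta w,\ kw+\hat\beta\zeta).$$
The inverse is $\mathsf m^{-1}(\gamma,u)=\frac1n(\hat\beta\gamma,\ \beta u-k\gamma)$. So the kernel $G$ of the isogeny has order $n^4$ and is killed by $n$. We identify $G$ with the cokernel of $\mathsf m$ on lattices.

Choose origins in the target of $\mf a$ given by symmetric line bundles varying continuously with $J$. Let $L_J$ be the first of these bundles and put $K_J=\mf a^{-1}(0)$. Then $G$ acts on $K_J$, and taking supports gives a map $K_J\to|L_J|$. Put
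$$\Gamma=H^1(B,\Z)\oplus U\subset V_\Z^*\oplus V_\Z,\qquad T_b=H^1(B,\R)/nH^1(B,\Z),\qquad T_f=U_\R/nU,$$
and consider
$$Y_J=K_J\times T_b\times T_f\longrightarrow Q_J=|L_J|\times T_b .$$
The kernel of $\Nm_A$ in $R^1q_*\mc O$ acts on $K_J$, and $U_\R$ acts on $T_f$. We are thus in the setting of Section \ref{Twists}, with $\mb L=\mb V\oplus U_\Q$. Here $\mb V$ is the kernel of $\Nm_A$ in $R^1q_*\Q$, so that $R^1q_*\Q=\mb V\oplus H^1(A_J,\Q)$.

The determinant of $E\in\mc M_k$ is determined by its restrictions to a fibre and to $B\times\{0\}$. These correspond to the two components of $\mf a$, modulo $\Pic^0(B)$ and $T$ respectively. After acting by an element of $A\times\hat A$, we may therefore identify $M_k$ with $\mf a^{-1}(\Gamma_\R/\Gamma)$. The map
\begin{equation}\label{cover}
Y_{J_X}\to M_k,\qquad(F,\gamma)\mapsto\mathsf m^{-1}(\gamma)\cdot F
\end{equation}
is then a Galois cover with group $\Gamma/n\Gamma$. This group acts on $K_{J_X}$ through $G$ and on the tori by translations. The cover lies over a finite unramified cover $Q_{J_X}\to P$, and it identifies the actions of $\mf g$ and the sheaves $\mb L$.

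\begin{lemma}\label{count}
Let $G_k$ be the quotient of $G$ by the image of $\Gamma$. It is killed by $\gcd(r,n)$. For $l\mid r$, the number of its characters of order dividing $l$ is $\gcd(l^2,\,l\gcd(g,k),\,\det\phi)^2$.
\end{lemma}

\begin{proof}
The group $G_k$ is a quotient of $U^*\oplus H_1(B,\Z)$. By \eqref{beta}, the relations coming from $w\in U$ and $\zeta\in H^1(B,\Z)$ say that $r$ acts as zero. The remaining relations are the columns of
$$\begin{pmatrix}-\phi&0\\k&\phi^\dagger\end{pmatrix}.$$
Bring $\phi$ to the form $\mathrm{diag}(a,b)$. This matrix then splits into two $2\times2$ blocks. Each has determinant $-ab$, and its entries have greatest common divisor $\gcd(a,b,k)$. Modulo $l$, each block has a cokernel of order $\gcd(l^2,\,l\gcd(a,b,k),\,ab)$. Since $l\mid r$, we may replace $\gcd(a,b)$ by $g$.
\end{proof}

\subsection{A Homogeneous Family of Twists}

Let $\mc T$ be the variety of triples $t=(a,w,u)$ such that $a\in V_\C$ and $u\in U_\C$ are nonzero, and $w:H_1(T_b,\C)\to V_\C$ is an isomorphism onto a symplectic plane orthogonal to $a$. It is a single orbit of the complex points of
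$$\mathbf G=\Sp(V,\beta)\times\GL(H_1(T_b,\R))\times\GL(H_1(T_f,\R)).$$

Let $J\in\mf S^\circ$, and let $q:\mc C_J\times T_b\to Q_J$ be the pull-back of the universal curve over $|L_J|$. Define a ring homomorphism
$$\mathrm{ev}_w^*:H^*(A_J,\C)\to H^*(\mc C_J\times T_b,\C),\qquad \mathrm{ev}_w^*(z)=z|_{\mc C_J}+w^*z\quad\text{for }z\in H^1 .$$
For integral $w$ it is the pull-back by $(c,\gamma)\mapsto c+w(\gamma)$.

Let $H_a\in H^3(A_J,\C)$ be Poincar\'e dual to $a$. Then $q_*\mathrm{ev}_w^*H_a=\pm\beta(w(\cdot),a)=0$. The curves are integral, so $R^2q_*\Q=\Q$, generated by the global class $\beta$. It follows that $\mathrm{ev}_w^*H_a$ has a unique leading term. Let $\vartheta'(a,w)$ be its $\mb V$-component, and put
$$\vartheta_J(t)=\vartheta'(a,w)+u\otimes q_*\mathrm{ev}_w^*[\mathrm{pt}]\ \in H^2(Q_J,\mb V_\C\oplus U_\C).$$
This class is polynomial in $t$, and the same formula defines it in families over small balls in $\mf S^\circ$. It is fixed by $G$, because translations act trivially on $H^*(A_J)$.

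\begin{lemma}\label{triple}
After shrinking $S$, the pull-back of $\vartheta_k$ to $Q_{J_X}$ extends over $S$, and equals $\vartheta_J(t_X)$ at each $J\in S\cap\mf S^\circ$. Here $t_X=(\pm e,\ \beta^{-1}|_{H^1(B,\C)},\ \pm e)$.
\end{lemma}

\begin{proof}
Under \eqref{cover}, a point $\gamma\in T_b$ translates the spectral curve by $w(\gamma)=\beta^{-1}\gamma$. By Proposition \ref{glue}, the pull-back of $\vartheta_k$ is a leading term of $\mathrm{ev}_w^*H_a$, where $a=\pm e$. The cohomology of the compact fibre is the direct limit of the cohomology of its neighbourhoods. So the class in $\mb H^3(\tau_{\leq1}Rq_*\Q)$ expressing this fact extends, with the same property, over a smaller ball. This identifies the $\mb V$-component.

The other component is the image under $\Nm_A$. On a curve $C$ we have $\langle z,\Nm_A\lambda\rangle=\pm\int_Cz\cup\lambda$ for $z\in H^1(A_J)$. The pairing of this component with $z$ is therefore
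$$\pm q_*\mathrm{ev}_w^*(z\cup H_a)=\pm z(e)\,q_*\mathrm{ev}_w^*[\mathrm{pt}].\qedhere$$
\end{proof}

Choose a torsion-free subgroup $\mc G\subset\Sp(V_\Z,\beta)$ of finite index that preserves our origins and acts trivially on $G$. It acts on the family $K_J\to|L_J|$ over $\mf S^\circ$. By monodromy we mean the action of $\pi_1(\mf S^\circ/\mc G)$.

\begin{lemma}\label{monodromy}
There are algebraic representations $\varrho$ of $\Sp(V,\beta)$ on the spaces $H^*(K_J,\R)$, compatible with parallel transport in $\mf S^\circ\cup S$, with the following properties. The Hodge decomposition of each $H^j(K_J,\C)$ is the weight decomposition for $\varrho(\exp\R J)$. A subgroup of finite index in the monodromy group acts on $H^*(K_J)$ through $\varrho$.
\end{lemma}

\begin{proof}
There is nothing to prove for $n=1$. Let $n\geq2$, and let $\beta^\perp\subset H^2(A_J,\Q)$. The Mukai homomorphism gives a morphism of variations of Hodge structure $\beta^\perp\to H^2(K_J,\Q)$. It sends the holomorphic $2$-form of $A_J$ to the symplectic form of $K_J$ \cite[Chapter 10]{HL}. As $\beta^\perp$ is an absolutely irreducible local system, the morphism is injective and scales the quadratic forms. Since $h^{2,0}(K_J)=1$, the orthogonal complement of its image has type $(1,1)$.

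By \cite{Ver,LL}, the group $\Spin(H^2(K_J,\Q))$ acts on $H^*(K_J,\Q)$. This action is determined by the cohomology ring, it is standard on $H^2$, and the circle defining the Hodge decomposition acts through it. Let $\varrho$ be its restriction to $\Spin(\beta^\perp)=\Sp(V,\beta)$. This gives the first property on $\mf S^\circ$, and on $S$ by continuity.

The graph of $\varrho$ is a $\Q$-group containing the Hodge circles of $V\oplus H^*(K_J)$ at every point. By \cite[Proposition 7.5]{Del}, a subgroup of finite index in the monodromy group lies in the generic Mumford--Tate group. Monodromy operators have determinant $\pm1$, so a subgroup of finite index lies in this graph.
\end{proof}

\begin{theorem}\label{formal}
The spectral sequence of $\mc K(\vartheta_k)$ is short, with Hodge polynomial
$$\sum_{\psi\in\Hom(G_k,\C^*)}(xy)^{n-n/|\psi|}\,\HH_{n/|\psi|},$$
where $|\psi|$ is the order of $\psi$. Its differential $d_2$ commutes with translation by $T[r]$.
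\end{theorem}

\begin{proof}
\emph{Equivariance.} Fix $J\in\mf S^\circ$, and let $\mb E$ be the page $E_2$ of $Y_J\to Q_J$. It is the associated graded of $H^*(K_J)\otimes H^*(T_b)\otimes H^*(T_f)$. Let $\mb E=\bigoplus\mb E_\psi$ be its decomposition by characters of $G$. The monodromy preserves the perverse filtration and commutes with $G$. By Zariski density the same holds for $\varrho$, so $\mathbf G$ acts on each $\mb E_\psi$.

For $t\in\mc T$, let $D(t)$ be the differential $d_2$ of $\mc K(\vartheta_J(t))$, and let $b(t)$ be the dimension of its total hypercohomology. By Proposition \ref{twist}(i), $D(t)$ commutes with $G$. We claim that
\begin{equation}\label{equiv}
D(\gamma t)=\gamma D(t)\gamma^{-1},\qquad b(\gamma t)=b(t)\qquad\text{for all }\gamma\in\mathbf G(\C).
\end{equation}
An element $\gamma\in\mc G$ gives an isomorphism $Y_J\to Y_{\gamma J}$ that takes $\vartheta_J(t)$ to $\vartheta_{\gamma J}(\gamma t)$. Transport back along a path, using Proposition \ref{twist}(iii). By Lemma \ref{monodromy}, this proves \eqref{equiv} for a subgroup of finite index in $\Sp(V_\Z,\beta)$. Finite self-covers of the real tori $T_b$ and $T_f$ induce isomorphisms on $\mb E$, and hence of spectral sequences. (The complex structures of these tori do not affect the spectral sequences.) This proves \eqref{equiv} for $\GL_2(\Q)\times\GL_2(\Q)$. Together these elements generate a Zariski dense subgroup of $\mathbf G$, so the claim follows from Proposition \ref{twist}(ii).

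\emph{A Douady space.} Let $X_1$ be a Kodaira surface whose transition functions are $n$ times those of a Kodaira surface with $d=1$. Apply all our constructions to $X_1^{[n]}$, with $r=1$ and the same $k$. The resulting polarized lattice has type $(1,n)$, so we can identify it with $(V_\Z,\beta)$. We obtain $J_1\in\mf S$ and $t_1\in\mc T$. By Lemma \ref{count}, the group of the cover \eqref{cover} is now isomorphic to $G$.

When $r=1$ the group $\Pi$ is trivial, and a twisted line bundle is normalized by a unique line bundle from the base curve. Taking $n$-th powers shows that the cochain $v$ of Proposition \ref{glue} can be chosen as $nv'$, with $\exp\partial v'$ acting trivially on $M_k$. On $Y_{J_1}$, the maps $\exp\partial v'$ are then deck transformations, so they are killed by $n$. Hence $\exp v_{ij}$ is a cocycle on $Y_{J_1}$ as well. It reglues $Y_{J_1}$ to a connected Galois cover of $X_1^{[n]}$ with group $G$. As in Proposition \ref{compare}, the spectral sequence of this cover is that of the twisted complex on $Q_{J_1}$.

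Now apply Lemma \ref{douady} to each character of $G$. Transport the result to $J$, using Lemma \ref{triple} and Proposition \ref{twist}(iii). We obtain
$$b(t_1)=\dim H(\mb E,D(t_1)).$$
We also find that $(\mb E_\psi,D(t_1))$ is strict for the Hodge filtration $F_1$ transported from $Y_{J_1}$, with Hodge polynomial $(xy)^{n-n/|\psi|}\HH_{n/|\psi|}$. Since $\mc T$ is one orbit, \eqref{equiv} gives degeneration at $E_3$ for every $t\in\mc T$.

\emph{Hodge filtrations.} Write $t_X=(a,w,u)$ and $t_1=(a_1,w_1,u_1)$. The map $w$ is complex linear onto the orthogonal complement of the $J_X$-complex line through $a$. The same holds for $w_1$, with $J_1$ and $a_1$. Write the fibre of $X_1$ as $\C/(\Z+\tau\Z)$, with Euler class $n\in\Z$. Then $\beta(a_1,J_1a_1)=n^2/\operatorname{Im}\tau$. We choose $\tau$ so that this equals $\beta(a,J_Xa)$.

There is then a unitary isomorphism $\gamma_V:(V,J_X)\to(V,J_1)$ with $\gamma_Va=a_1$. The map $\gamma_b=w_1^{-1}\gamma_Vw$ is complex linear for the two complex structures on $T_b$. Choose also a complex linear $\gamma_f$, for the two structures on $T_f$, with $\gamma_fu=u_1$. The element $\gamma=(\gamma_V,\gamma_b,\gamma_f)$ takes $t_X$ to $t_1$. By Lemma \ref{monodromy}, it takes the Hodge filtration $F_X$ transported from $Y_{J_X}$ to $F_1$. So \eqref{equiv} gives isomorphisms of filtered complexes
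$$(\mb E_\psi,F_X,D(t_X))\cong(\mb E_\psi,F_1,D(t_1)).$$

\emph{Descent.} By Lemma \ref{triple}, pull-back along \eqref{cover} maps the spectral sequence of $\mc K(\vartheta_k)$ to that of $t_X$. On $E_2$ it is a filtered isomorphism onto the $\Gamma$-invariants. These are the sum of the $\mb E_\psi$ over the characters of $G_k$, which is a direct summand of the complex $\mb E$. The map is therefore injective on $E_3$, and all later differentials vanish. This proves the first assertion.

Finally, translation by an element of $T[r]$ preserves $M_k$, by the formula for $\mathsf m$. It lifts under \eqref{cover} to an element of $G\times T_b\times T_f$, and such an element commutes with $D(t_X)$.
\end{proof}

\section{Applications}\label{Applications}

\subsection{The Cohomology of the Moduli Spaces}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{glue}, the map $f:M\to P$ is locally projective. Its Hodge modules are obtained from those of $M_k\to P$ by regluing with elements of $\Pi$, since $\exp\mf g$ acts trivially on them. A $\Pi$-invariant polarization therefore polarizes them.

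The spectral sequence of $Rf_*\C$ is the direct sum of its $(\chi,Z)$-parts. By Proposition \ref{compare}, each part is a filtered direct summand of the spectral sequence of some $\mc K(\vartheta_k)$. By Theorem \ref{formal} it is short. Lemma \ref{short} now gives Fr\"olicher degeneration, and it remains to add up the Hodge polynomials.

Let $h_\chi(k)$ be the Hodge polynomial of the $\chi$-part of $\mc K(\vartheta_k)$. Translation by $T[r]$ commutes with $\Pi$ and with $d_2$, and it permutes the sets $Z\subset P_\chi$ transitively. So these sets contribute equally to $h_\chi(k)$. If there are $c$ of them, the $(\chi,Z)$-part for $M$ has polynomial $h_\chi(k)/c$ for every positive $k\equiv\kappa(Z)\pmod{g'}$. By Lemma \ref{components}(ii), the $\chi$-part for $M$ has polynomial
$$\frac1g\sum_{j=1}^gh_\chi(k_0+jd).$$
Sum over $\chi$ and apply Theorem \ref{formal}. The coefficient of $(xy)^{n-n/m}\HH_{n/m}$ is the average, over $k=k_0+jd$, of the number of characters of $G_k$ of order $m$. By Lemma \ref{count}, these averages satisfy \eqref{nu}.
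\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item[i.] $M$ is connected and $b_1(M)=3$. In particular, $\pi_1(M)$ is infinite, and $M$ is not homotopy equivalent to a compact K\"ahler manifold.
\item[ii.] $h^0(M,\Omega_M^p)=1$ for $0\leq p\leq2n$, and $h^q(M,\mc O_M)=2$ for $0<q<2n$.
\item[iii.] $M$ has the Hodge numbers of $X^{[n]}$ if and only if $\gcd(r,n)=1$.
\item[iv.] The Kuranishi space of $M$ is smooth. Its dimension is $2$ if $n=1$, is $5+\nu_2$ if $n=2$ and $r$ is even, and is $5$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\nu_1=1$, and the terms with $m>1$ are divisible by $xy$. Setting $y=0$ or $x=0$ in \eqref{GSproduct} gives, respectively,
$$\frac{1+xz}{(1-z)(1-x^2z)}\qquad\text{and}\qquad\frac{(1+yz)^2}{(1-z)(1-y^2z)}.$$
This proves (i) and (ii).

The proof of Theorem \ref{main} shows that $\nu_m\geq0$. The right side of \eqref{nu} is at least $l^2$, because $l$ divides $\det\phi=rs-n$. This proves (iii).

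A compact complex manifold with trivial canonical bundle whose Fr\"olicher spectral sequence degenerates at the first page has unobstructed deformations \cite[Section 3]{ACRT}. The symplectic form gives $h^1(M,T_M)=h^{1,1}(M)$. The coefficient of $xy$ in $\HH_n$ is $2$ for $n=1$ and $5$ for $n\geq2$. A term with $m>1$ contributes to it only if $m=n=2$. This proves (iv).
\end{proof}

\subsection{4-Dimensional Moduli Spaces}

For $r=n=2$, the first case of \cite{Bou} beyond surfaces, the Hodge numbers are
$$\begin{array}{c|ccccc}
h^{p,q}&q=0&1&2&3&4\\\hline
p=0,4&1&2&2&2&1\\
p=1,3&1&8&14&8&1\\
p=2&1&10&18&10&1
\end{array}$$
and the Betti numbers are $(1,3,11,27,36,27,11,3,1)$.

The case $g>1$ does occur, and the torsion in $c_1$ can then change the Betti numbers. Choose $B$ and $T$ with $\Hom(B,T)=\Z\phi_1$, where $\det\phi_1\equiv1\pmod3$ and $\det\phi_1>18$. Take $r=6$, $\phi=2\phi_1$ and $n=2$; the congruence makes $c_2$ an integer.

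Suppose that a sheaf with these invariants has a saturated subsheaf of rank $r_1$, with $0<r_1<6$, and of class $\phi'$. Put $r_2=6-r_1$. Let $n_1,n_2$ be the invariants of the subsheaf and the quotient; they are nonnegative by \cite[Theorem 4.17]{Bri}. Additivity of the Chern character gives
$$\frac13=\frac{n_1}{r_1}+\frac{n_2}{r_2}+\frac{\det(r_1\phi-6\phi')}{6r_1r_2}.$$
The last numerator is at most $18$ and is a multiple of $\det\phi_1$, so it is zero. Hence $r_1=3$, $\phi'=\phi_1$ and $n_1+n_2=1$. This is impossible, because $n_i\equiv-\det\phi_1\equiv2\pmod3$.

The invariants are therefore stably irreducible, with $g=2$. Theorem \ref{main} gives
$$b_2(M)=8+\nu_2=\begin{cases}17&\text{if $d$ is odd},\\ 11&\text{if $d$ is even and $k_0$ is odd},\\ 23&\text{if $d$ and $k_0$ are even}.\end{cases}$$

\subsection{Further Questions}

The comparison with Douady spaces passes through a Zariski closure, so it gives no information about torsion in $H^*(M,\Z)$. We have also not determined the cup product. The complexes $\mc K(\vartheta)$ are sheaves of differential graded algebras, and it would be interesting to know whether the same orbit argument determines the real homotopy type of $M$.

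\end{document}
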